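# Exchange Mechanisms Beyond a Fixed Basis: Optimal Complexity-Approximation Trade-offs for Any Number of Assets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milionis, Moallemi, and Roughgarden measured the complexity of a two-asset exchange by the number of basis functions that generate its demand curves, and showed that limit order books (LOBs) are optimal for this measure. This paper determines the complexity-approximation trade-off when the exchange may be any deterministic algorithm and may trade any number of assets.

For $d$ risky assets, we construct an exchange that accepts arbitrary bounded convex positions from liquidity providers (LPs) and stores only $\tilde O(\epsilon^{-2d/(d+3)})$ of them. The hidden factor is polynomial in $d$ and in logarithms. On every sequence of deposits, withdrawals, and trades, the exchange stays solvent and pays each LP a portfolio from that LP's own trading set. Traders receive the combined liquidity of all LPs, up to an $\epsilon$ fraction of the liquidity deposited. The exponent is optimal for every $d$ and is always below $2$, whereas a fixed basis needs $\Omega(\epsilon^{-d/2})$ functions.

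The proof has two parts. The first extends the optimal rate for approximating zonoids from sums of segments to sums of arbitrary convex sets. The second is an online settlement rule that pays forgotten LPs from an approximate summary without overdrawing the reserves.

As a case study we return to two assets. LOBs are quadratically suboptimal for approximating aggregate demand in $\ell_2$, but are optimal up to a logarithm if every LP must be tracked individually.

## 1 Introduction

An exchange on a blockchain pays for every word of state that it keeps. A constant function market maker (CFMM) keeps a few numbers and obliges all of its LPs to quote the same curve. A limit order book lets them quote nearly anything and keeps a number for each price tick. Milionis, Moallemi, and Roughgarden (2023), henceforth MMR, turned this contrast into a theorem. In their framework the designer fixes a basis of demand curves, each LP picks a non-negative combination of them, and the exchange adds up the coefficients. They proved that $\Theta(\delta^{-r})$ basis functions are necessary and sufficient for error $\delta$ in $\ell_r$, and that LOBs attain this bound.

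That theorem concerns one architecture and two assets. The question behind it is how much *any* exchange must remember in order to serve arbitrary LPs. The question is most pressing with many assets, where the size of a fixed basis grows exponentially with their number.

One alternative is to keep a small weighted sample of the positions and forget the rest. The obstacle is that an exchange holds other people's assets. The forgotten LPs come back, in an order of their choosing. Each must be paid a portfolio that it agreed to hold, and the payments must fit within the reserves. We show that this can be done with essentially no more memory than it takes to quote prices. Our contributions are as follows:

1. We give a **model of arbitrary exchanges** for $d$ risky assets. It imposes solvency and protection of LPs, and leaves the data structure free (see Sections 2 and 3).
2. We determine the **optimal trade-off** in this model. Complexity $\epsilon^{-2d/(d+3)}$ is necessary and sufficient for error $\epsilon$, up to logarithmic factors for fixed $d$. The upper bound is polynomial in $d$ and $1/\epsilon$ jointly (see Section 4.2).
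3. We prove a **sparsification theorem** and a **settlement theorem** for sums of arbitrary convex sets, which together give the upper bound (see Section 4.3).
4. For **two assets**, we beat the MMR bound for aggregate demand in their own metric, and we identify a stronger requirement under which LOBs are nearly optimal among all deterministic algorithms (see Section 5).

As in MMR, the results are information-theoretic, and we do not model running time. We have not optimized the polynomial and logarithmic factors.

### 1.1 Literature Review

The description of a position by a convex set of portfolios, with aggregation by Minkowski sum, is standard; see Angeris et al. (2023). Bhaskara et al. (2023) allow LPs to submit arbitrary cost functions over many securities, and show that pairwise markets cannot express them all. Budish et al. (2023) design a market for orders on baskets of assets. Our subject is the amount of state that such exchanges require.

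For sums of segments in $\mathbb R^{d+1}$, the best error achievable with $k$ summands has order $k^{-1/2-3/(2d)}$. The lower bound is due to Bourgain, Lindenstrauss, and Milman (1989), and the sharp upper bound to Matoušek (1996) and Siegel (2023). Our Theorem 3 obtains this rate for arbitrary convex summands. It follows the partial coloring scheme of Matoušek and Siegel. Their nets come from arrangements of hyperplanes, and we replace these by nets of the kind Dudley (1974) used to approximate one convex body. In high dimension, Jambulapati et al. (2023) sparsify sums of arbitrary norms to $\tilde O(d/\epsilon^2)$ terms, and Reis and Rothvoss (2026) sparsify sums of segments to $O(d/\epsilon^2)$ terms.

The closest work in streaming is that of Li, Lin, and Woodruff (2023), following Andoni et al. (2020). They show that estimating a sum of hinge functions takes space $\tilde\Theta(\epsilon^{-2d/(d+3)})$. Our lower bound is a reduction to this problem, so its exponent is theirs; we include a short direct proof. Our upper bound handles all convex positions, and it must allocate assets as well as estimate their value. We maintain summaries by the merge-and-reduce method of Bentley and Saxe (1980); see also Karnin and Liberty (2019).

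Settlement is related to online allocation with estimated dual prices (Devanur and Hayes 2009; An et al. 2024) and to the disaggregation of energy resources (Müller et al. 2017). In our problem the order is adversarial, and all that is known about the remaining LPs is an approximation to their total value function. We borrow Gibbs distributions from simulated annealing (Kalai and Vempala 2006). The use of volume as a measure of progress is familiar from cutting-plane methods and convex body chasing (Argue et al. 2019).

## 2 Model

### 2.1 Model Primitives

There are $d\ge1$ risky assets and a numéraire, and we put $n=d+1$. Price vectors are normalized to lie in the $d$-dimensional simplex
$$\Delta=\Big\{p\in\mathbb R^n_{\ge0}:\ \sum_j p_j=1\Big\}.$$
We write $\|F\|=\sup_\Delta|F|$, use $|\cdot|$ for the Euclidean norm of a vector, and let $\mathbf 1$ be the all-ones vector.

A **position** is a non-empty compact convex set $K\subseteq[0,1]^n$, consisting of the portfolios that an LP is willing to hold. One position is one *lot* of liquidity. A larger LP submits several lots, which loses nothing because $mK=K+\dots+K$. The **value function** of $K$ is the concave function
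$$V_K(p)=\min_{x\in K}\,p\cdot x .$$
Its **demand** $x_K(p)$ is a minimizer, with ties broken lexicographically. We abbreviate $V_{K_i}$ to $V_i$.

An **exchange** is a deterministic algorithm that has a state and holds reserves $R\in\mathbb R^n$, initially zero. It supports three operations.

- **Mint.** An LP submits a position $K$ and deposits any portfolio in $K$. It gets a receipt, which is never modified.
- **Burn.** An LP hands in its receipt, and the exchange pays it a portfolio $h$ out of the reserves.
- **Trade.** A trader proposes new reserves $R'$. If the exchange accepts, the trader receives $R-R'$, where negative coordinates are payments by the trader.

Receipts are authentic and can be used once. Each decision depends only on the state, the reserves, and the input to the current operation. A lot is *live* if it has been minted and not burned. We write $V=\sum_{i\text{ live}}V_i$. The number of lots minted so far is $N$, and it never exceeds a known bound $\bar N$.

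### 2.2 Budget Balance and LP Protection

We require the following on every sequence of operations.

- **(B) Budget balance.** The reserves are non-negative in every asset at all times.
- **(L) LP protection.** A lot with position $K$ is paid a portfolio $h\in K$ when it is burned.

The sequence may be chosen by an adversary who sees the state, as on a public blockchain. No price oracle is available. By (L), a limit order is never executed at a price worse than its limit. More generally, every payout is worth at least $V_K(p)$ at every price $p$.

## 3 Exchange Description Complexity & Examples

An exchange has **complexity** at most $k$ if its state consists of at most $k$ of the submitted positions and $O(k+d)$ numbers of $O(\log(d\bar N/\epsilon))$ bits each. Here $\epsilon$ is the target error. Our lower bounds count bits and assume nothing about the form of the state. Like MMR, we measure the shared description of liquidity and do not count each LP's own record.

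**Fixed-basis exchanges.** For $d=1$, a bounded demand curve on a price range $[p_{\min},p_{\max}]$ prescribes a portfolio at each price. After scaling, the closed convex hull of these portfolios is a position. An MMR exchange replaces this curve by a combination of $k$ basis curves. The receipt holds the LP's coefficients, and the state holds their $k$ sums. CFMMs have $k=1$. For LOBs and Uniswap v3 (Adams et al. 2021), $k$ is the number of ticks.

**Basket limit orders.** An offer to carry out any fraction of a given swap is a segment. We will use the segments
$$K_v=\{\tfrac12\mathbf 1-\theta v:\ 0\le\theta\le1\},\qquad v\in[-\tfrac12,\tfrac12]^n,$$
whose value functions are $\frac12-(p\cdot v)_+$. Ordinary limit orders are the case $d=1$.

**Multi-asset pools.** Any bounded convex piece of the trading set of a CFMM is a position after scaling. Different LPs may use different bonding functions and different price regions.

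## 4 Complexity – Approximation Trade-offs

### 4.1 Notions of Approximation

An exchange with unlimited memory would let a trader move its reserves to any point of $\sum_{i\text{ live}}K_i$. We say that an exchange has **error** $\epsilon$ if, at all times,
$$\text{it accepts }R'=x+\epsilon N\mathbf 1\quad\text{for every }x\in\sum_{i\text{ live}}K_i. \tag{1}$$
This also controls how far the LPs end up from their demands.

**Proposition 1 (Price discovery).** *Suppose that an exchange has error $\epsilon$ and that no acceptable trade is profitable at the external price $p$. Then $V(p)\le p\cdot R\le V(p)+\epsilon N$. If all live lots are now burned, in any order, the numbers $p\cdot h_i-V_i(p)$ are non-negative and sum to at most $\epsilon N$.*

The proofs of the propositions and of Corollary 1 are in Appendix A.

### 4.2 Upper and Lower Bounds

**Theorem 1 (Upper bound).** *For all $d\ge1$, $\epsilon\in(0,\frac12]$ and $\bar N\ge2$, there is an exchange that accepts every position, satisfies (B) and (L), has error $\epsilon$, and has complexity*
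$$O\Big(d^{11}\log^7(d\bar N/\epsilon)\cdot\epsilon^{-2d/(d+3)}\Big).$$
*The implied constant is absolute. If the exchange may also re-read one live receipt per burn, amortized, the same holds with $N$ in (1) replaced by the number of live lots.*

The set of reserves that this exchange accepts is convex and changes only at mints and burns. Between those events, traders therefore face an ordinary CFMM.

**Theorem 2 (Lower bound).** *For every $d\ge1$ there are $c,C>0$ with the following property. If $\epsilon<c$ and $\bar N\ge C\epsilon^{-3}$, every exchange with error $\epsilon$ that satisfies (B) and (L) needs at least*
$$c\,\epsilon^{-2d/(d+3)}$$
*bits of state. This holds even if all positions are basket limit orders with $O(\log(1/\epsilon))$-bit coordinates, and even if (L) is weakened to $p\cdot h\ge V_K(p)-\epsilon$ for all $p\in\Delta$.*

For these orders and fixed $d$, the two theorems determine the optimal number of bits up to a factor polylogarithmic in $\bar N/\epsilon$. The exponent is $1/2$ for one risky asset, $4/5$ for two, and $1$ for three, and it never reaches $2$. In contrast, the exponent for a fixed basis is unbounded.

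**Proposition 2 (Fixed bases).** *Fix $d$. Suppose that every basket limit order has a value function within $\epsilon$, in the norm $\|\cdot\|$, of the span of $k\ge1$ fixed functions. Then $k=\Omega(\epsilon^{-d/2})$.*

This is a standard type of width estimate; see Siegel and Xu (2024) for sharper ones.

### 4.3 Sparsification and Settlement

Theorem 1 rests on two results. The first says that a few positions suffice to quote prices on behalf of all of them.

**Theorem 3 (Sparsification).** *Let $K_1,\dots,K_s$ be positions with weights $w_i\ge0$ of total at most $W$. For every integer $k\ge1$ there are weights $w_i'\ge0$ of total at most $W$, at most $k$ of them non-zero, such that*
$$\Big\|\sum_i(w_i-w_i')V_i\Big\|\le C\,d^{3/2}\,W\,k^{-\frac12-\frac3{2d}},$$
*where $C$ is an absolute constant.*

This does not yet give a solvent exchange. Knowing $V$ to within $\gamma N$ may leave its gradient, the aggregate demand, uncertain by $\sqrt\gamma\,N$ or more. Paying every LP its demand at an estimated price can overdraw the reserves by that much. Even a buffer of size $\sqrt\gamma\,N$ would force $\gamma\approx\epsilon^2$ and square the complexity. The second result shows that a buffer nearly proportional to $\gamma N$ is enough.

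In the **settlement problem** there are at most $N$ positions and a budget $B\in[0,2N]^n$. The positions arrive one at a time, in any order, and each $K_i$ must be paid some $h_i\in K_i$ on arrival. The **gap** is the convex function
$$G(p)=p\cdot\Big(B-\sum_{i\text{ paid}}h_i\Big)-\sum_{i\text{ unpaid}}V_i(p).$$
The algorithm does not see a position before it arrives. Before each arrival it is given a continuous function $\hat G$ with $\|\hat G-G\|\le\eta$.

**Theorem 4 (Settlement).** *Let $\gamma\in(0,\frac12]$, $\eta=\gamma N$ and $\kappa=106\,d^2\log_2(1/\gamma)$. If the initial gap is at least $\kappa^2\eta$ on $\Delta$, a deterministic algorithm keeps the gap non-negative on $\Delta$ at all times. In particular, its total payments never exceed $B$ in any asset. Between arrivals, it remembers only an $\eta$-accurate estimate of the gap at one earlier moment.*

## 5 Two Assets: LOBs and Uniswap v3

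Let $d=1$, and let $s\in[p_{\min},p_{\max}]\subset(0,\infty)$ be the price of the risky asset in the numéraire. Let $g(s)$ be the total demand of the live lots for the risky asset. Let $\hat g(s)$ be the risky holding at an accepted reserve vector that is cheapest at price $s$. Thus $\hat g$ is the demand curve that the exchange presents to arbitrageurs. MMR measure error by the $\ell_r$ distance between demand curves, which we take with uniform weight.

**Corollary 1.** *Fix the price range and $r\in[1,\infty)$. For every $\delta\in(0,1)$, the exchange of Theorem 1 can be tuned so that $\hat g$ is always within $\ell_r$ distance $\delta N$ of $g$, with complexity $\tilde O(\delta^{-\max\{1,r/2\}})$.*

All LPs may submit the same curve, so the MMR lower bound applies to aggregate demand. Every fixed-basis exchange, including every LOB and every version of Uniswap v3, therefore needs complexity $\Omega(\delta^{-r})$ for this guarantee. For $r\ge2$, Corollary 1 is a quadratic improvement.

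The improvement uses the fact that the bound in Proposition 1 is on a sum over LPs. Every LP is protected exactly, but one whose limit price is close to the market price may be filled early or late. The next result shows that this freedom is necessary.

Say that an exchange **tracks every LP** within $\epsilon$ if, for each $p\in\Delta$, it can quote acceptable reserves $R(p)$ such that:

- $p\cdot R(p)\le V(p)+\epsilon N$;
- if that trade is made and all live lots are then burned, each payout satisfies $p\cdot h_i\le V_i(p)+\epsilon$.

**Proposition 3 (Individual tracking).** *Let $d=1$ and $\bar N\ge1/\epsilon$. An exchange that satisfies (B) and (L) and tracks every LP within $\epsilon$ needs $\Omega\big(1/(\epsilon\log(1/\epsilon))\big)$ bits of state.*

Up to logarithms, this is the cost of tabulating the aggregate demand at ticks spaced $\epsilon$ apart, which is what a LOB does.

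## 6 Proofs

### 6.1 Proof of Theorem 3

We use Theorem 4 of Lovett and Meka (2015), with starting point $0$ and with its accuracy parameter sent to zero by compactness.

> **Partial coloring lemma.** Let $a_1,\dots,a_L\in\mathbb R^m$ and $\lambda_1,\dots,\lambda_L\ge0$ satisfy $\sum_l e^{-\lambda_l^2/16}\le m/16$. Then some $\chi\in[-1,1]^m$ has at least $m/2$ coordinates in $\{-1,1\}$ and satisfies $|\chi\cdot a_l|\le\lambda_l|a_l|$ for all $l$.

**Lemma 1.** *Let $m\ge64n$ and $w\in\mathbb R^m$. Let $K_1,\dots,K_m$ be non-empty compact convex subsets of the Euclidean unit ball of $\mathbb R^n$. There is $\chi\in[-1,1]^m$, with $\chi\cdot w=0$ and at least $m/4$ coordinates equal to $-1$, such that*
$$\Big\|\sum_i\chi_iV_i\Big\|=O\big(n\,m^{\frac12-\frac3{2d}}\big).$$

*Proof.* **A distance on prices.** Let $x_i(p)$ be the demand of $K_i$, and let $\bar x(p)=\frac1m\sum_ix_i(p)$. Let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$, and define
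$$\Phi(p)=\Pi\big(p-\bar x(p)\big),\qquad \rho(p,q)=|\Phi(p)-\Phi(q)|.$$
The values of $\Phi$ lie in a $d$-dimensional ball of radius $2$. Let $X_q$ be the $m\times n$ matrix with rows $x_i(q)$, so that $X_pp=(V_i(p))_i$.

Fix $p,q\in\Delta$. Put $D=X_qp-X_pp$ and $e_i=(p-q)\cdot(x_i(q)-x_i(p))$. Optimality of $x_i(p)$ at $p$ and of $x_i(q)$ at $q$ gives
$$0\le D_i\le e_i\le2|p-q|.$$
Since $p-q\in\mathbf 1^\perp$, expanding the square gives
$$\rho(p,q)^2\ge|p-q|^2+\frac2m\sum_ie_i.$$
Hence $\max_iD_i\le2\rho(p,q)$, and
$$\sum_iD_i\le\frac m2\rho(p,q)^2,\qquad |D|^2\le m\,\rho(p,q)^3. \tag{2}$$

**Nets.** Put $\mu=m/(64n)\ge1$ and $r_j=8\mu^{-1/d}2^{-j}$. Since $(64n)^{1/d}\le128$, we have $r_0=O(m^{-1/d})$. Choose $J$ so large that $mr_J^2\le\sqrt m\,r_0^{3/2}$.

For $0\le j\le J$, let $Q_j\subseteq\Delta$ be a maximal set whose pairwise $\rho$-distances exceed $r_j$. If $r_j\ge4$, then $|Q_j|=1$. Otherwise a comparison of volumes gives $|Q_j|\le(1+4/r_j)^d\le(8/r_j)^d$. In both cases
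$$|Q_j|\le\mu2^{jd}.$$
For $j\ge1$, assign to each $q\in Q_j$ a parent $q'\in Q_{j-1}$ with $\rho(q,q')\le r_{j-1}$.

**Coloring.** Apply the partial coloring lemma to the following vectors.

- The vector $w$, and the columns of $X_q$ for every $q\in Q_0$, with threshold $0$.
- For $1\le j\le J$ and $q\in Q_j$, an orthonormal basis of the column space of $X_q-X_{q'}$, with threshold $4\sqrt{jn}$.

The hypothesis holds because
$$1+n\mu+\sum_{j\ge1}n\mu\,2^{jd}e^{-jn}\le\frac{3m}{64}.$$
Replacing $\chi$ by $-\chi$ if necessary, at least $m/4$ coordinates equal $-1$.

**Chaining.** Given $p$, choose $q_J\in Q_J$ with $\rho(p,q_J)\le r_J$, and let $q_{j-1}$ be the parent of $q_j$. Then $\rho(p,q_j)\le2r_j$ for all $j$. Write
$$X_pp=X_{q_0}p+\sum_{j=1}^J(X_{q_j}-X_{q_{j-1}})p+(X_p-X_{q_J})p.$$
The first term is orthogonal to $\chi$. By (2) and the triangle inequality, the $j$th summand has length at most $16\sqrt m\,r_j^{3/2}$. It lies in the span of at most $n$ orthonormal vectors with threshold $4\sqrt{jn}$. Its inner product with $\chi$ is therefore at most $64\,n\sqrt{jm}\,r_j^{3/2}$ in absolute value. By (2), the last term contributes at most $mr_J^2/2$. Summing over $j$ gives
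$$|\chi\cdot X_pp|=O\big(n\sqrt m\,r_0^{3/2}\big)=O\big(n\,m^{\frac12-\frac3{2d}}\big).\qquad\square$$

We now prove the theorem. If $k<256n$, take $w'=0$. The error is at most $W$, which is within the claimed bound because $(256n)^{1/2+3/(2d)}=O(\sqrt d)$.

Otherwise, suppose that $s>k$ weights are non-zero. The $m=\lfloor s/2\rfloor$ smallest of them are each at most $W/m$. Apply Lemma 1 to the corresponding sets $\frac{mw_i}{W\sqrt n}K_i$ and to the vector of these weights. Replace each of these weights by $(1+\chi_i)w_i$.

The weights remain non-negative, their total is unchanged, and at least $m/4\ge s/12$ of them vanish. The weighted sum of value functions changes by $O(n^{3/2}Ws^{-1/2-3/(2d)})$. Repeat until at most $k$ weights remain. The successive values of $s$ exceed $k$, and each is at most $11/12$ of the previous one. The errors are thus dominated by a geometric series with sum $O(n^{3/2}Wk^{-1/2-3/(2d)})$. $\square$

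### 6.2 Proof of Theorem 4

The algorithm works in epochs. During an epoch it pays every LP its average demand under one distribution of prices. We will show that the minimum of the gap cannot fall far during an epoch unless a certain sublevel set of the gap doubles in volume. That can happen only $d\log_2(1/\gamma)$ times.

Gradients and volumes are taken within the affine hull of $\Delta$. Let $H$ be a convex Lipschitz function on $\Delta$ with minimum $m$, and let $T>0$. Let $\pi$ be the probability density on $\Delta$ proportional to $e^{-H/T}$. For a Lipschitz function $F$, define its average tangent plane by
$$(AF)(q)=\int_\Delta\big[F(p)+\nabla F(p)\cdot(q-p)\big]\pi(p)\,dp.$$
The operator $A$ is linear, its values are affine functions, and it fixes affine functions. If $F$ is convex, then $AF\le F$ on $\Delta$.

For a position $K$, the affine function $q\mapsto q\cdot x_K(p)$ lies above $V_K$ and touches it at $p$. It is therefore the tangent plane of $V_K$ for almost every $p$. Consequently
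$$(AV_K)(q)=q\cdot h_K,\qquad\text{where}\quad h_K=\int_\Delta x_K(p)\,\pi(p)\,dp\in K. \tag{3}$$

**Lemma 2.** *For every $q\in\Delta$ and every Lipschitz function $F$,*
$$(AH)(q)\ge m-dT,\qquad |(AF)(q)|\le\|F\|\Big(1+2d+2\,\frac{H(q)-m}{T}\Big).$$

*Proof.* Put $u=(H(q)-m)/T$ and $Y(p)=\nabla H(p)\cdot(p-q)/T$. By convexity, $Y(p)\ge(H(p)-H(q))/T\ge-u$.

Let $\nu$ be the outer unit normal of $\Delta$. Apply the divergence theorem to the Lipschitz vector field $F(p)\pi(p)(p-q)$, and use $\nabla\pi=-\pi\nabla H/T$. This gives
$$\int_\Delta\nabla F\cdot(p-q)\,\pi=\int_{\partial\Delta}F\,\pi\,(p-q)\cdot\nu+\int_\Delta F\,(Y-d)\,\pi. \tag{4}$$
The right side is the integral of $F$ against a signed measure. Taking $F=1$ shows that this measure has total mass zero. Its boundary part is non-negative, because $q\in\Delta$. Hence $\int Y\pi\le d$, and
$$(AH)(q)=\int H\pi-T\int Y\pi\ge m-dT.$$
Since $Y-d\ge-(d+u)$, the negative part of the measure has mass at most $d+u$. Its total variation is therefore at most $2(d+u)$. Together with $|\int F\pi|\le\|F\|$, this gives the second inequality. $\square$

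**The algorithm.** Put $T=\kappa\eta$ and $\Lambda=\kappa T=\kappa^2\eta$.

At the start of an epoch, record any $\eta$-accurate estimate of the current gap $G$. By a fixed rule, choose a convex Lipschitz function $H$ within $\eta$ of the recorded estimate. One exists, since $G$ is such a function, and it satisfies $\|H-G\|\le2\eta$. This determines $m$, $\pi$ and $A$ for the epoch.

When a position $K$ arrives, settle it continuously. Settling a fraction $t$ means paying $t\,h_K$ and removing $t\,V_K$ from the unpaid sum. This subtracts
$$t\,(AV_K-V_K)\ge0 \tag{5}$$
from the gap, and we subtract the same function from the estimate $\hat G$. As soon as
$$\min\hat G\le m-52\,dT,$$
end the epoch and continue with the remaining fraction in a new epoch.

We show below that there are finitely many epochs. The total payment to $K$ is then a convex combination of points of $K$, so it lies in $K$. The recorded estimate is all that must be remembered between arrivals.

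Throughout the process the gap is convex. By (5), it decreases pointwise. Also, $A$ maps the function in (5) to zero, so *$AG$ does not change during an epoch*.

**Loss in one epoch.** Let $G$ be the gap at the start of an epoch. Payments are made only while $\min\hat G\ge m-52dT$, and $m\ge\min G-2\eta$. Every gap $G'$ that occurs in the epoch thus satisfies
$$\min G'\ge\min G-52dT-3\eta\ge\min G-53dT. \tag{6}$$

**Progress in one epoch.** Let $G_0$ be the initial gap and let $m_0=\min G_0\ge\Lambda$. Define
$$S(G)=\{p\in\Delta:\ G(p)\le m_0+\Lambda\}.$$
These sets are convex, and they grow as the gap decreases.

**Lemma 3.** *If an epoch starts with a gap $G$ satisfying $\min G\ge m_0-\Lambda$ and ends with gap $G'$, then $\operatorname{vol}S(G')\ge2\operatorname{vol}S(G)$.*

*Proof.* Consider the affine function $\psi=A(G-H)$. For $q\in S(G)$ we have $H(q)-m\le2\Lambda+4\eta$. Since $\|G-H\|\le2\eta$ and $\kappa\ge106d^2$, Lemma 2 gives
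$$|\psi(q)|\le2\eta\,(1+2d+4\kappa+8/\kappa)\le10\,T\qquad\text{for all }q\in S(G). \tag{7}$$
When the epoch ends, there is a point $q^*\in\Delta$ with $G'(q^*)\le m-52dT+\eta$. Since $m\le m_0+2\eta$, this point lies in $S(G')$. Using $AG=AG'\le G'$ and Lemma 2,
$$\psi(q^*)\le G'(q^*)-(m-dT)\le-50\,dT. \tag{8}$$

By (7) and (8), $\psi$ is not constant. Slice $S(G)$ along the level sets of $\psi$. This gives $\operatorname{vol}S(G)=\int_{-10T}^{10T}a(y)\,dy$, where $a(y)$ is the $(d-1)$-dimensional volume of the slice at level $y$, divided by $|\nabla\psi|$. Some slice has $a(y)\ge\operatorname{vol}S(G)/(20T)$. The cone over this slice with apex $q^*$ is contained in the convex set $S(G')$. Its volume is
$$\frac{a(y)\,(y-\psi(q^*))}{d}\ge\frac{\operatorname{vol}S(G)}{20T}\cdot\frac{40\,dT}{d}=2\operatorname{vol}S(G).\qquad\square$$

**Counting epochs.** Let $p_0$ minimize $G_0$. Since $G_0\le2N$ on $\Delta$, convexity gives $G_0\le m_0+2\gamma N\le m_0+\Lambda$ on the set $(1-\gamma)p_0+\gamma\Delta$. Hence
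$$\operatorname{vol}S(G_0)\ge\gamma^d\operatorname{vol}\Delta.$$
Put $J=\lfloor d\log_2(1/\gamma)\rfloor+1\le2d\log_2(1/\gamma)$. By (6), throughout the first $J$ epochs the gap is at least
$$m_0-53dTJ\ge m_0-\kappa T=m_0-\Lambda\ge0.$$
Lemma 3 therefore applies to each of these epochs. If all $J$ of them ended, the sublevel set would have volume at least $2^J\gamma^d\operatorname{vol}\Delta>\operatorname{vol}\Delta$, which is impossible. So there are at most $J$ epochs, and the gap is always non-negative.

Finally, value functions are non-negative. Evaluating the gap at the vertices of $\Delta$ shows that the payments never exceed $B$ in any coordinate. $\square$

### 6.3 Proof of Theorem 1

Let $\kappa$ depend on $\gamma$ as in Theorem 4. Choose $\gamma\le\frac12$ such that
$$(\kappa^2+2)\gamma\le\epsilon,\qquad 1/\gamma=O\big(d^4\log^2(d/\epsilon)/\epsilon\big).$$

**Summaries.** A summary of a stream of at most $\bar N$ lots holds at most one *block* at each level $j\ge0$. A block at level $j$ represents $2^j$ lots by at most $k$ positions with total weight at most $2^j$. A new lot enters as a block at level $0$.

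Whenever two blocks share a level $j$, merge them into a block at level $j+1$. To do so, apply Theorem 3 with $W=2^{j+1}$, and round the weights down to multiples of $W/k^3$. Rounding costs at most $W/k^2$, so the merge adds error $O(d^{3/2}Wk^{-1/2-3/(2d)})$.

By induction, a block at level $j$ has error $O(j2^jd^{3/2}k^{-1/2-3/(2d)})$. After $t$ lots, the summary therefore gives the sum of their value functions to within $\gamma t/4$, provided that
$$k=\Big\lceil\big(Cd^{3/2}\log\bar N/\gamma\big)^{2d/(d+3)}\Big\rceil$$
for a large absolute constant $C$. The summary stores $O(k\log\bar N)$ positions and weights.

**Mints.** The exchange keeps the counter $N$, a summary of all minted lots, and a summary of all burned lots. The difference $\hat V$ of the two summaries satisfies $\|\hat V-V\|\le\gamma N/2$. A receipt lists the position, the deposit, and a serial number.

**Trades.** Given a proposal $R'$, let $B$ be the coordinatewise minimum of $R'$ and $2N\mathbf 1$. Accept if and only if
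$$p\cdot B\ge\hat V(p)+(\kappa^2+1)\gamma N\qquad\text{for all }p\in\Delta. \tag{9}$$
The left side is concave and non-decreasing in $R'$, so the accepted set is convex and upward closed.

If $R'=x+\epsilon N\mathbf 1$ with $x\in\sum_{i\text{ live}}K_i$, then $B=R'$ and $p\cdot B\ge V(p)+\epsilon N$. Thus (9) holds, and the exchange has error $\epsilon$.

Conversely, (9) implies $p\cdot B-V(p)\ge\kappa^2\gamma N$ on $\Delta$. On accepting a trade, the exchange discards its previous settlement problem and starts a new one. The budget is $B$, the positions are the lots live at that moment, and $\eta=\gamma N^\circ$, where $N^\circ$ is the current value of $N$. The hypothesis of Theorem 4 holds. (If $N^\circ=0$, then (9) says $R'\ge0$ and there is nothing to settle.)

**Burns.** If no trade has been accepted since a lot was minted, as its serial number shows, the lot gets its deposit back. Every other lot is paid by the algorithm of Theorem 4. In both cases (L) holds.

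The reserves are the sum of three vectors: the excess $R'-B$ from the last trade, the unspent part of $B$, and the deposits of live lots minted since that trade. All three are non-negative, which proves (B).

**Supplying the estimates.** At each accepted trade the exchange copies its two summaries. Afterwards it feeds the copy of the burn summary only those lots that are paid through settlement. The difference $\hat V^\circ$ of the two copies is then within $\eta/2$ of the unpaid sum. The exchange also keeps a running balance $b$ for the unspent budget, rounded to multiples of $\gamma/8$ after the trade and after each such burn.

Suppose that a fraction $t$ of the arriving position $K$ has been settled, with total payment $y$. The estimate of the gap is then
$$\hat G(p)=p\cdot(b-y)-\hat V^\circ(p)+t\,V_K(p).$$
To record it at the start of an epoch, store two further copies of the summaries, the position $K$, and the values of $b-y$ and $t$ rounded to multiples of $\gamma/8$. All rounding errors together are at most $(N^\circ+3)\gamma/8\le\eta/2$. Both the working and the recorded estimates are thus $\eta$-accurate.

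The state consists of six summaries, one more position, and $O(d)$ more numbers. Every number has $O(\log(d\bar N/\epsilon))$ bits. Substituting the values of $k$ and $\gamma$, and using $2d/(d+3)<2$, gives the stated complexity.

**Error relative to live liquidity.** Suppose that receipts may be re-read, and keep the serial numbers in a separate counter. Whenever the number of live lots falls below $N/2$, rebuild the mint summary from the live receipts, empty the burn summary, and reset $N$ to the number of live lots. The current settlement problem keeps its own copies and is unaffected.

A rebuild reads fewer receipts than there have been burns since the previous rebuild. Between operations, $N$ is at most twice the number of live lots. Running the construction with $\epsilon/2$ completes the proof. $\square$

### 6.4 Proof of Theorem 2

Constants in this subsection depend only on $d$. Call the functions $(p\cdot v)_+$ with $v\in[-\frac12,\frac12]^n$ *hinges*. These are the positive parts of all affine functions bounded by $\frac12$ in absolute value on $\Delta$. Let $\mathcal H$ be their closed convex hull in the norm $\|\cdot\|$, and let $\mathcal D=\mathcal H-\mathcal H$. The set $\mathcal D$ is compact, convex and symmetric, and it contains $\mathcal H$.

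**The states give a cover.** Let $N=\lfloor C\epsilon^{-3}\rfloor$. Every $F\in\mathcal H$ is within $\epsilon$ of an average of $N$ hinges whose vectors $v$ have $O(\log(1/\epsilon))$-bit coordinates. Indeed, approximate $F$ within $\epsilon/3$ by a finite convex combination of hinges, and sample $N$ hinges from it. By Hoeffding's inequality and a union bound over a net of $O(\epsilon^{-d})$ prices, some sample adds error at most $\epsilon/3$. Rounding the vectors towards zero adds at most $\epsilon/3$ more.

Mint the corresponding $N$ orders $K_v$, each with deposit $\frac12\mathbf 1$. The reserves do not depend on $F$. Hence the function
$$U(p)=\inf\{p\cdot R':\ R'\text{ would be accepted}\}$$
depends only on the state. By (1), $U\le V+\epsilon N$. After any accepted trade all lots might be burned, so (B) and the weakened form of (L) give $U\ge V-\epsilon N$. It follows that
$$\big\|F-(\tfrac12-U/N)\big\|\le2\epsilon.$$
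If the state has $\beta$ bits, then $\mathcal H$ is covered by $2^\beta$ balls of radius $2\epsilon$. So $\mathcal D$ is covered by $4^\beta$ balls of radius $4\epsilon$.

**A packing.** Let $M$ and $b$ be positive integers. For $u=(u_2,\dots,u_d)\in\{1,\dots,M\}^{d-1}$ and $j\in\{M+1,\dots,2M\}$, define
$$t_u(p)=p_1+\frac1M\sum_{i=2}^du_ip_i\in[0,1],\qquad e_{ju}(p)=\cos\big(2\pi b\,j\,t_u(p)\big).$$
In the variables $p_1,\dots,p_d$, these $M^d$ functions have frequencies $\pm bj(1,u/M)$. Any two of these frequencies are at distance at least $b$.

Fix a smooth probability density $\varphi$ supported in the interior of $\Delta$. Its Fourier transform decays faster than every power. For a large enough $b$, independent of $M$, the off-diagonal entries of the Gram matrix of the corresponding exponentials in $L^2(\varphi)$ therefore have absolute row sums at most $\frac12$. Fix such a $b$. Then, for all real coefficients,
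$$\int\Big(\sum_{j,u}a_{ju}e_{ju}\Big)^2\varphi\ \ge\ \frac14\sum_{j,u}a_{ju}^2. \tag{10}$$

If $f\in C^2[0,1]$ and $f'(0)=0$, then $f(t)=f(0)+\int_0^1f''(s)(t-s)_+\,ds$. The constant $\frac12$ and the functions $\frac12(t_u-s)_+$ are hinges. Therefore
$$f\circ t_u\ \in\ 2\Big(|f(0)|+\int_0^1|f''|\Big)\,\mathcal D. \tag{11}$$
Apply this to $f(t)=\sum_j\pm\cos(2\pi bjt)$. We have $|f(0)|\le M$, and Parseval's identity gives $\int_0^1|f''|=O(M^{5/2})$. Averaging over $u$ shows that, for a constant $c_1>0$ and every sign vector $\sigma$,
$$F_\sigma=c_1M^{-d-3/2}\sum_{j,u}\sigma_{ju}e_{ju}\ \in\ \mathcal D.$$

A Hamming ball of radius $M^d/4$ contains at most an $e^{-M^d/8}$ fraction of all sign vectors. So there are at least $e^{M^d/8}$ sign vectors at pairwise Hamming distance at least $M^d/4$. By (10), any two of them satisfy
$$\|F_\sigma-F_{\sigma'}\|\ge\tfrac12c_1M^{-(d+3)/2}.$$
Take the largest $M$ for which the right side exceeds $8\epsilon$. Each ball of the cover contains at most one of these functions. Hence $4^\beta\ge e^{M^d/8}$, and
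$$\beta=\Omega(M^d)=\Omega\big(\epsilon^{-2d/(d+3)}\big).\qquad\square$$

## A Deferred Proofs of Sections 4 and 5

*Proof of Proposition 1.* The proposal $\sum_ix_{K_i}(p)+\epsilon N\mathbf 1$ is acceptable, so it is not profitable. Hence $p\cdot R\le V(p)+\epsilon N$. If all live lots are burned, (B) gives $\sum_ih_i\le R$, and (L) gives $p\cdot h_i\ge V_i(p)$. The remaining claims follow. $\square$

*Proof of Proposition 2.* We use the notation of Section 6.4. Adjoin the constant functions to the span, obtaining a space $\mathcal L$ of dimension at most $k+1$. Every hinge is within $\epsilon$ of $\mathcal L$, so every element of $\mathcal D$ is within $2\epsilon$ of it. By (11), $c_2M^{-2}e_{ju}\in\mathcal D$ for a constant $c_2>0$.

Project the functions $e_{ju}$ onto the orthogonal complement of $\mathcal L$ in $L^2(\varphi)$. This changes their Gram matrix by a matrix of rank at most $k+1$. By (10), the new Gram matrix has trace at least $(M^d-k-1)/4$. Take $M=\lceil(2k+2)^{1/d}\rceil$. Then some $e_{ju}$ has squared distance at least $\frac18$ from $\mathcal L$. Hence $\epsilon=\Omega(M^{-2})=\Omega(k^{-2/d})$. $\square$

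*Proof of Corollary 1.* Let $U(s)$ be the minimum of $sR'_1+R'_2$ over the accepted set. By (B) and (9), it is attained, and every minimizer lies in $[0,2N]^2$. Let $W(s)$ be the minimum of the same linear function over $\sum_{i\text{ live}}K_i$. Both functions are concave, with $U'=\hat g$ and $W'=g$ almost everywhere. As in Proposition 1, the difference $f=U-W$ satisfies
$$0\le f\le(1+p_{\max})\,\epsilon N.$$
The function $\hat g-g$ is bounded by $2N$ in absolute value and has total variation at most $3N$. Integration by parts gives
$$\int(\hat g-g)^2=\Big[f\cdot(\hat g-g)\Big]_{p_{\min}}^{p_{\max}}-\int f\,d(\hat g-g)\le7(1+p_{\max})\,\epsilon N^2.$$
For $r\ge2$, use $|\hat g-g|\le2N$. For $r\le2$, use Jensen's inequality. In both cases the $\ell_r$ distance is $O(N\epsilon^{1/\max\{2,r\}})$. Take $\epsilon$ to be a small constant multiple of $\delta^{\max\{2,r\}}$. Theorem 1 then gives complexity $\tilde O(\epsilon^{-1/2})=\tilde O(\delta^{-\max\{1,r/2\}})$. $\square$

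*Proof of Proposition 3.* Write $p=(t,1-t)$. Let $N\ge2$ and $\sigma\in\{-1,1\}^N$, and put
$$t_i=\frac14+\frac i{2N},\qquad s_i=t_i+\frac{\sigma_i}{8N},\qquad v_i=\tfrac12(1-s_i,\,-s_i).$$
Then $p\cdot v_i=(t-s_i)/2$. Mint the orders $K_{v_i}$, each with deposit $\frac12\mathbf 1$. We show that the resulting state determines $\sigma$.

Fix $j$, and let $R$ be the quote at $t=t_j$. Suppose that this trade is made and all lots are burned, with payouts $h_i=\frac12\mathbf 1-\theta_iv_i$. Let $I_i$ be $1$ if $s_i<t_j$ and $0$ otherwise. Tracking gives $|\theta_i-I_i|\cdot|t_j-s_i|\le2\epsilon$. Since $|t_j-s_i|\ge(1+|i-j|)/(8N)$, it follows that
$$\sum_i|\theta_i-I_i|=O(\epsilon N\log N).$$
The leftover $R-\sum_ih_i$ is non-negative and is worth at most $\epsilon N$. Both prices are at least $\frac14$, so each of its coordinates is at most $4\epsilon N$. The second coordinate of $h_i$ exceeds the first by $\theta_i/2$. Therefore
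$$2(R_2-R_1)=\sum_iI_i+O(\epsilon N\log N).$$
The sum on the right equals $j$ if $\sigma_j=-1$, and $j-1$ otherwise. Take $N=\lfloor c/(\epsilon\log(1/\epsilon))\rfloor$ for a small constant $c$, so that the error term is below $\frac12$. The quotes then determine $\sigma$, so the state has at least $N$ bits. $\square$
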